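\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Quat}{\mathbb{H}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\ri}{\mathbf{Ric}_{\Ho}}
\newcommand{\scal}{\mathbf{Scal}_{\Ho}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Rigidity of H-type Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

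\begin{document}
\maketitle

\begin{abstract}
We prove that a complete H-type foliation with leaves of dimension $m\ge2$ and a positive lower bound on its horizontal Ricci curvature carries a parallel horizontal Clifford structure. Nothing is assumed about the derivatives of the torsion. For $m\ge4$, the universal cover is then one of the homogeneous bundles of Moroianu and Semmelmann. Nonnegative horizontal Ricci curvature is enough if the leaves are not flat or if the manifold is compact. Without any curvature assumption, we show that horizontally parallel torsion implies a parallel horizontal Clifford structure, apart from one exceptional family with $m=3$. Examples show that these hypotheses cannot be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

An H-type foliation $(\M,\Ho,g)$ is a Riemannian foliation with totally geodesic leaves for which the Lie bracket makes the horizontal bundle $\Ho$ a module over the Clifford algebra of the vertical bundle $\V$. We denote this action by $J$, and the ranks of $\Ho$ and $\V$ by $n$ and $m$. Baudoin, Grong, Rizzi and Vega-Molino \cite{BGRV} introduced these structures as a common sub-Riemannian setting for K-contact manifolds, twistor spaces, 3-Sasakian manifolds and H-type groups.

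Their results are of two kinds. Those of the first kind hold on every complete H-type foliation whose horizontal Ricci curvature satisfies $\ri\ge Kg_\Ho$ with $K>0$. Such a manifold is compact with finite fundamental group, and one has estimates for its sub-Riemannian diameter and first eigenvalue. The second kind is a classification, deduced from the work of Moroianu and Semmelmann \cite{MS}. It rests on three assumptions, in which $\nabla$ is the Bott connection and $T$ its torsion:
\begin{enumerate}[(i)]
\item the torsion is horizontally parallel, that is $\nabla_\Ho T=0$;
\item for some constant $\kappa$ and all $U,V\in\V$,
\begin{equation}\label{eq:cliff}
(\nabla_UJ)_V=-\kappa\,(J_UJ_V+\la U,V\ra\Id);
\end{equation}
\item the leaves are the fibers of a globally defined submersion.
\end{enumerate}
Conditions (i) and (ii) together define a \emph{parallel horizontal Clifford structure}. They have remained working hypotheses since. For instance, they underlie the uniform comparison theorems of \cite{BGRV2}, and (i) underlies the computation of the second heat invariant in \cite{BMLV}.

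The purpose of this paper is to show that for $m\ge2$ the positive Ricci bound already implies (i) and (ii), and that (iii) can be dispensed with for $m\geq4$. The two kinds of results thus concern the same spaces.

\subsection{Main results}

The leaves of an H-type foliation have nonnegative sectional curvature, and its maximum $\kappa_0^2$ is the same at all points. Our main result is Theorem \ref{t:main}. It shows that a complete H-type foliation with $m\ge2$ has a parallel horizontal Clifford structure in each of the following cases:
\begin{itemize}
\item the leaves are not flat and $\ri\ge0$;
\item $\M$ is compact and $\ri>-2\kappa_0g_\Ho$;
\item $\M$ is compact, the leaves are flat, and the total horizontal scalar curvature is nonnegative.
\end{itemize}
In particular, $\ri\ge Kg_\Ho$ with $K>0$ forces \eqref{eq:cliff} with $\kappa>0$. If moreover $m\ge4$, then $m\in\{4,5,7,8,9,11,15\}$ and the universal cover of $\M$ is a homogeneous bundle over one of the spaces of Table \ref{tab}; see Corollary \ref{c:BM}.

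\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Base $\B$ & $n$ & $m$\\
\hline\hline
$\mathbf{Sp}(j+2)/\mathbf{Sp}(j)\times\mathbf{Sp}(2)$ & $8j$ & $4$\\
$\mathbf{SU}(j+4)/\mathbf{S}(\mathbf{U}(j)\times\mathbf{U}(4))$ & $8j$ & $5$\\
$\mathbf{SO}(j+8)/\mathbf{SO}(j)\times\mathbf{SO}(8)$ & $8j$ & $7$\\
$F_4/\mathbf{Spin}(9)$ & $16$ & $8$\\
$E_6/\mathbf{Spin}(10)\mathbf{U}(1)$ & $32$ & $9$\\
$E_7/\mathbf{Spin}(12)\mathbf{SU}(2)$ & $64$ & $11$\\
$E_8/\mathbf{Spin}^+(16)$ & $128$ & $15$\\
\hline
\end{tabular}
\caption{Bases of the models with $\kappa>0$ and $m\ge4$, from \cite{MS,BGRV}. The fiber is $\Sph^m$ or $\R\mathrm{P}^m$.}
\label{tab}
\end{table}

Our second result needs neither completeness nor a curvature bound. By Theorem \ref{t:HP}, (i) implies (ii) for all $m\ge2$, with one exception. The exceptional foliations have $m=3$ and lie locally over the product of a positive and a negative quaternion-K\"ahler manifold. Conversely, (ii) with $\kappa\ne0$ implies (i), by Corollary \ref{c:converse}. Condition (i) is automatic for quaternionic type and for $(n,m)=(8,7)$, by Proposition \ref{p:J2}. Finally, Theorem \ref{t:global} removes (iii) for $m\geq4$.

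Section \ref{s:ex} shows that the main theorem fails for $m=1$ and that the exceptional family exists. It also shows that, for every $m\ge2$, (i) can fail on compact manifolds with arbitrarily small horizontal Ricci curvature, and that in general the leaves need not have constant curvature. We leave one borderline case open: we do not know whether $\ri\geq 0$ implies (i) when the leaves are flat and $\M$ is complete but not compact.

The idea of the proof is the following. A vertical plane of positive curvature determines an involution $P$ of $\Ho$, and \eqref{eq:cliff} with $\kappa>0$ amounts to $P=\Id$ for every plane. We reverse the sign of the metric on the $(-1)$-eigenspace of $P$. The Ricci tensor of the resulting indefinite metric has negative trace on that eigenspace, and the corresponding trace of $\ri$ is no larger, up to a divergence.

Several ingredients come from earlier work. Lemma \ref{l:hitchin} is a pointwise form of Hitchin's lemma \cite[Lemma 6.8]{Hitchin}, which Kashiwada \cite{Kashiwada} used to prove that contact metric 3-structures are 3-Sasakian. The contraction in Lemma \ref{l:ricci} follows the Einstein computations of \cite{MS,BGRV}. The effect on curvature of reversing a metric along a distribution was studied by Nardmann \cite{Nardmann}, and the resulting identity is related to Walczak's formula \cite{Walczak}. For flat leaves we use a transverse version of Blair's computation of the total scalar curvature of an almost K\"ahler manifold \cite{Blair}. For $m=1$, the closest statement is that compact K-contact Einstein manifolds are Sasakian \cite{BoG}; there the Einstein equation is needed.

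\section{Curvature identities on H-type foliations}

\subsection{The Bott connection}

Let $(\M,g)$ be a connected Riemannian manifold, foliated by totally geodesic leaves of dimension $m$, with bundle-like metric. We assume $m\geq 2$ except in Example \ref{e:one}. Completeness of $g$ is assumed only where stated. The letters $X,Y,W$ denote horizontal vectors, the letters $U,V,Z$ denote vertical vectors, and $(X_r)$ is an orthonormal basis of $\Ho_p$.

The Bott connection $\nabla$ is the metric connection that preserves $\Ho$ and $\V$ and has torsion $T(E,F)=-[E_\Ho,F_\Ho]_\V$. Define $J$ by $\la J_ZX,Y\ra=\la Z,T(X,Y)\ra$. The H-type condition is $J_Z^2=-\|Z\|^2\Id$. It makes $\Ho$ bracket-generating, so any two points are joined by a horizontal curve. The foliation is of \emph{quaternionic type} if $m=3$ and the span of $\Id$ and the $J_Z$ is an algebra.

Let $R(E,F)=[\nabla_E,\nabla_F]-\nabla_{[E,F]}$. We regard $\ri X=\sum_rR(X,X_r)X_r$ both as an endomorphism and as a bilinear form, and denote its trace by $\scal$. For endomorphisms we write $\{F,G\}=FG+GF$ and $\la F,G\ra=\tr(F^*G)$. Set
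\[
A_{U,V}=(\nabla_UJ)_V .
\]
Most of the next lemma is proved in \cite{BGRV} when $\nabla_\Ho T=0$. We need it in general.

\begin{lemma}\label{l:basic}
The following hold on any H-type foliation.
\begin{enumerate}[\rm(a)]
\item $R(X,U)=0$, $R(U,V)X=0$ and $\la R(X,Y)U,V\ra=\la A_{U,V}X,Y\ra$. The restriction of $R$ to $\Ho$ has the symmetries of a Riemannian curvature tensor.
\item The cyclic sums over $X,Y,W$ of $\la(\nabla_XJ)_UY,W\ra$ and of $\la(\nabla_XA)_{U,V}Y,W\ra$ vanish. If $\nabla_\Ho T=0$, then $\nabla_\Ho A=0$.
\item $(\nabla_XR)(U,V)=0$ and $\nabla_U\ri=0$.
\item $A_{U,V}$ is a skew endomorphism, is skew in $U,V$, and anticommutes with $J_U$ and $J_V$. The expression $\{A_{U,V},J_Z\}$ is totally skew in $U,V,Z$. Moreover $A_{U,V}^2=-\la R(U,V)V,U\ra\Id$.
\end{enumerate}
\end{lemma}

\begin{proof}
The torsion takes vertical values and vanishes if one of its arguments is vertical. So the first Bianchi identity reads
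\[
\circlearrowright R(E,F)G=\ \circlearrowright(\nabla_ET)(F,G).
\]
For horizontal arguments, its two components are the Riemannian Bianchi identity and the first claim of (b). For $(X,Y,U)$ it gives the formula for $R(X,Y)U$ and shows that $R(U,X)Y$ is symmetric in $X,Y$. For $(X,U,V)$ it gives $R(U,V)X=0$ and shows that $R(X,U)V$ is symmetric in $U,V$. A trilinear form that is symmetric in its first two arguments and skew in its last two is zero. Hence $R(X,U)=0$, which proves (a). It follows that $\nabla^2_{X,U}J=\nabla^2_{U,X}J$, and the rest of (b) is obtained by vertical differentiation.

The second Bianchi identity gives $(\nabla_XR)(U,V)=0$ and
\[
(\nabla_UR)(X,Y)=-R(T(X,Y),U).
\]
On $\Ho$ the right side vanishes, which proves (c). On $\V$, part (a) and the pair symmetry of the curvature of the leaves turn this into $(\nabla_UA)_{V,Z}=J_{R(V,Z)U}$.

By (a), $A_{U,V}=-A_{V,U}$. Differentiating $J_V^2=-\|V\|^2\Id$ along $U$ gives $\{A_{U,V},J_V\}=0$, and polarization gives the total skew-symmetry. A second differentiation gives $2A_{U,V}^2+\{J_{R(U,V)U},J_V\}=0$, which is the last claim.
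\end{proof}

\subsection{Vertical frames}

Let $\St\to\M$ be the bundle of orthonormal pairs $(Z_1,Z_2)$ in $\V$. When needed, we complete such a pair to an orthonormal basis $Z_1,\dots,Z_m$ and write $J_i=J_{Z_i}$ and $A_{ij}=A_{Z_i,Z_j}$. On $\St$ we define
\[
I=J_1J_2,\qquad Q=IA_{12},\qquad k=\la R(Z_1,Z_2)Z_2,Z_1\ra^{1/2}.
\]
By Lemma \ref{l:basic}(d), $Q$ is symmetric and commutes with $J_1$ and $J_2$, and
\[
Q^2=k^2\Id,\qquad A_{12}=-QI .
\]
Thus \eqref{eq:cliff} says that $Q=\kappa\Id$ on $\St$. Where $k>0$, we put $P=Q/k$. We write $\Ho^\pm$ for the eigenspaces of this involution and $n_\pm$ for their dimensions.

A tensor that depends on a point of $\St$ is differentiated along a horizontal curve by keeping $Z_1$ and $Z_2$ parallel. For example, $\nabla_XJ_i=(\nabla_XJ)_{Z_i}$.

\begin{lemma}\label{l:frames}
\begin{enumerate}[\rm(a)]
\item One has $\nabla_Xk=0$ wherever $k>0$, and the maximum $\kappa_0$ of $k$ on $\St_p$ does not depend on $p$.
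\item Let $P_0$ be an invertible endomorphism of $\Ho_p$. If $Q\in\R P_0$ on a nonempty open subset of $\St_p$, then $Q$ is constant on $\St_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{l:basic}(c), parallel transport along horizontal curves preserves $k$. This gives (a).

For (b), note that $Q$ depends only on the plane spanned by $Z_1,Z_2$, so we may assume $m\ge3$. Then $\St_p$ is connected, and by analyticity $Q=cP_0$ on all of $\St_p$ for some function $c$. The linear map $V\mapsto J_1^{-1}P_0^{-1}A_{Z_1,V}$ sends each unit vector $V\perp Z_1$ to $-c(Z_1,V)J_V$. So $c$ takes the same value on any two planes containing $Z_1$. As $Z_1$ is arbitrary, $c$ is constant.
\end{proof}

The Ricci identity $R(X,Y)=\nabla^2_{X,Y}-\nabla^2_{Y,X}+\nabla_{T(X,Y)}$, applied to $J$, together with Lemma \ref{l:basic}(a), gives
\begin{align}
\nabla^2_{X,Y}J_i-\nabla^2_{Y,X}J_i&=[R(X,Y),J_i]-\Theta_i(X,Y),\label{eq:RI}\\
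\Theta_i(X,Y)&=\sum_{l=1}^m\big(\la J_lX,Y\ra A_{li}+\la A_{il}X,Y\ra J_l\big).\label{eq:theta}
\end{align}
Note that $\Theta_i(X,Y)$ anticommutes with $J_i$. Put $\hat R_i=\frac12\sum_rR(X_r,J_iX_r)$. The first Bianchi identity gives $\sum_rR(X,X_r)J_iX_r=-\hat R_iX$, and therefore
\begin{equation}\label{eq:contr}
\sum_r[R(X,X_r),J_i]X_r=-\hat R_iX-J_i\ri X .
\end{equation}

\subsection{Hitchin's lemma}

Let $I$ be a complex structure on a real vector space $E$. We call a trilinear form $\beta$ on $E$ \emph{$I$-admissible} if it is skew in its last two arguments, has vanishing cyclic sum, and satisfies $\beta(X,IY,W)=\beta(X,Y,IW)$.

\begin{lemma}\label{l:hitchin}
\begin{enumerate}[\rm(a)]
\item If $\beta$ is $I$-admissible, then $\beta(IX,Y,W)=\beta(X,IY,W)$.
\item Let $I_1,I_2,I_3=I_1I_2$ be anticommuting complex structures on $E$, and let $I_z=\sum z_iI_i$. Suppose that $\beta_z$ is linear in $z\in\R^3$ and is $I_z$-admissible for every unit vector $z$. Then $\beta_z=0$.
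\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $c(X,Y,W)=\beta(IX,Y,W)-\beta(X,IY,W)$. Applying the cyclic identity to both terms gives $c(X,Y,W)=c(Y,W,X)$. Since $c(X,IY,W)=c(X,Y,IW)$, it follows that $c(IX,Y,W)=c(X,IY,W)$. By the definition of $c$, these last two quantities are opposite. So $c=0$.

(b) Consider first bilinear forms $\gamma_z$, linear in $z$, such that $\gamma_z(I_z\cdot,\cdot)=\gamma_z(\cdot,I_z\cdot)$. Choose an inner product for which the $I_z$ are skew, and write $\gamma_z=\la B_z\cdot,\cdot\ra$. Then $B_z$ anticommutes with $I_z$, so the three operators $I_i+\varepsilon B_i$ satisfy the Clifford relations modulo $\varepsilon^2$. Their product has square $\Id$ and is of the form $-\Id+\varepsilon F$. Hence $F=0$ and $B_3=B_1I_2+I_1B_2$, that is,
\[
\gamma_3(Y,W)=\gamma_1(I_2Y,W)-\gamma_2(Y,I_1W).
\]
By (a), this applies to $\beta_z$ with either its first or its second argument frozen. Comparing the two expressions for $\beta_3$, we get $\beta_1(I_2X,Y,W)=\beta_1(X,I_2Y,W)$. The same holds for $I_3$, by using the triple $(I_1,I_3,-I_2)$, and for $I_1$, by (a). Therefore
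\[
\beta_1(I_3X,Y,W)=\beta_1(I_1I_2X,Y,W)=\beta_1(X,I_2I_1Y,W)=-\beta_1(I_3X,Y,W).
\]
So $\beta_1=0$, and likewise $\beta_2=\beta_3=0$.
\end{proof}

By Lemma \ref{l:basic}(b), the form $\la(\nabla_XJ_1)Y,W\ra$ is $J_1$-admissible. Part (a) therefore gives
\begin{equation}\label{eq:YM}
\nabla_{J_1X}J_1=(\nabla_XJ_1)J_1,\qquad \sum_r(\nabla_{X_r}J_1)X_r=0 .
\end{equation}
The second identity follows from the first on replacing $X_r$ by $J_1X_r$. It is the Yang-Mills property of \cite{BGRV}.

\subsection{The sign of a Ricci contraction}

The next lemma will be used both for $R$ and for a curvature tensor whose values are not skew. We let $F\cdot J=-JF-F^*J$ denote the natural action of $F\in\mathfrak{gl}(\Ho_p)$ on two-forms. It equals $[F,J]$ when $F$ is skew.

\begin{lemma}\label{l:ricci}
Fix a point of $\St_p$. Let $\bar R:\Lambda^2\Ho_p\to\mathfrak{gl}(\Ho_p)$ satisfy the first Bianchi identity and $\bar R(X,Y)\cdot J_i=\Theta_i(X,Y)$ for $i=1,2$. Put $\rho(Y,W)=\sum_r\la\bar R(X_r,Y)W,X_r\ra$. Then
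\[
\rho(Y,Y)+\rho(IY,IY)=2\la LY,Y\ra,
\]
where
\begin{equation}\label{eq:L}
L=2Q+\sum_{l\ge3}\big(Q+J_l^{-1}QJ_l\big)+\frac n4\big(Q+IJ_w\big)
\end{equation}
and $J_w$ is the orthogonal projection of $A_{12}$ onto $\{J_Z: Z\in\V_p\}$. In particular $L=0$ if $k=0$, and otherwise
\begin{equation}\label{eq:sign}
\pm\la LY,Y\ra\ge2k\|Y\|^2\qquad\text{for }Y\in\Ho^\pm .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Theta_1=J_1\Theta_1J_1=\bar RJ_1+J_1\bar R^*$ and $\Theta_2=-J_2\bar R-\bar R^*J_2$. Hence
\[
[\bar R,I]=\Theta_1J_2+J_1\Theta_2,\qquad 2\tr(I\bar R)=\tr(J_2\Theta_1).
\]
By Lemma \ref{l:basic}(d), $\tr(J_2A_{l1})=\tr(J_lA_{12})=-n\la w,Z_l\ra$. So \eqref{eq:theta} gives
\begin{equation}\label{eq:tr}
\tr(I\bar R(X,Y))=-\frac n2\la(A_{12}+J_w)X,Y\ra .
\end{equation}
It also gives $\sum_r\la[\bar R(X_r,Y),I]W,X_r\ra=\la CW,Y\ra$, with
\[
C=\sum_l\big(J_lA_{l1}J_2+J_lJ_1A_{l2}+A_{1l}J_lJ_2+A_{2l}J_1J_l\big).
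\]
Apply $I$ to the Bianchi identity for $(X_r,Y,IY)$, take the inner product with $X_r$, and sum over $r$. The result is
\begin{equation}\label{eq:rho}
\rho(Y,Y)+\rho(IY,IY)=\tr(I\bar R(Y,IY))-\la\{C,I\}Y,Y\ra .
\end{equation}
The terms $l=1,2$ of $C$ add up to $-2A_{12}$. For $l\geq3$, the $l$-th term is
\[
J_l\big(2A_{l1}J_2+[J_1,A_{l2}]\big)=J_l\{A_{12},J_l\}+J_l\big([A_{l1},J_2]+[J_1,A_{l2}]\big).
\]
Each of the last two commutators commutes with one of $J_1,J_2$ and anticommutes with the other, so it anticommutes with $I$. On the other hand, $J_l$ and $A_{12}$ commute with $I$. Thus
\[
\{C,I\}=-4Q-2\sum_{l\ge3}\big(Q+J_l^{-1}QJ_l\big).
\]
Inserting this and \eqref{eq:tr} into \eqref{eq:rho} proves \eqref{eq:L}.

Finally, $n\|w\|^2\le\|A_{12}\|^2=nk^2$. So $J_l^{-1}QJ_l$ and $IJ_w$ have operator norm at most $k$, and \eqref{eq:sign} follows.
\end{proof}

\section{H-type foliations with horizontally parallel torsion}

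\subsection{The Clifford structure}

\begin{theorem}\label{t:HP}
Let $(\M,\Ho,g)$ be an H-type foliation with $m\ge2$ and $\nabla_\Ho T=0$. Then the leaves have constant curvature $\kappa_0^2$, and exactly one of the following holds.
\begin{enumerate}
\item The foliation has a parallel horizontal Clifford structure, with $\kappa=\pm\kappa_0$.
\item The foliation is of quaternionic type, $\kappa_0>0$, and $\Ho$ is the orthogonal sum of two nonzero, parallel, $J$-invariant subbundles $\Ho^\pm$. On $\Ho^\pm$, the identity \eqref{eq:cliff} holds with $\kappa=\pm\kappa_0$, and $\ri=\pm\frac{\kappa_0}2(n_\pm+8)g_\Ho$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:RI}, $[R(X,Y),J_i]=\Theta_i(X,Y)$. Then \eqref{eq:theta} and \eqref{eq:contr} give
\[
J_i\ri=-\hat R_i-2\sum_lJ_lA_{il}.
\]
The right side is skew, so $\ri$ commutes with every $J_Z$. Since $\nabla_U\ri=0$, it also commutes with every $A_{U,V}$, and hence with $I$ and $Q$. Lemma \ref{l:ricci}, applied to $\bar R=R$, now gives $\ri(Y,Y)=\la LY,Y\ra$ for every pair in $\St$.

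Suppose that $k$ vanishes somewhere on $\St_p$. Then $\ri=0$ at $p$, and \eqref{eq:sign} shows that $k=0$ on all of $\St_p$. So $\kappa_0=0$, $A=0$, and we are in the first case.

Otherwise $k>0$ on $\St$. The spaces $\Ho^\pm$ are invariant under $\ri$, which by \eqref{eq:sign} is positive on $\Ho^+$ and negative on $\Ho^-$. Hence $P$ is the sign of the symmetric operator $\ri$. In particular, $P$ does not depend on the pair $(Z_1,Z_2)$, commutes with every $J_Z$, and is vertically parallel. By Lemma \ref{l:frames}, $k=\kappa_0$ and $Q=\kappa_0P$. By Lemma \ref{l:basic}(b), $P$ is also horizontally parallel. If $P=\pm\Id$, we are in the first case.

Assume now that both $\Ho^\pm$ are nonzero. As they are parallel, the Bianchi identity shows that $R(X,Y)$ vanishes on $\Ho^-$ when $X,Y\in\Ho^+$. So does $\Theta_1(X,Y)$. For a unit vector $X\in\Ho^+$ and $Y=J_2X$, formula \eqref{eq:theta} becomes
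\[
J_1J_2=J_z\quad\text{on }\Ho^-,\qquad\text{where } z=\sum_{l\geq3}\la J_1J_2X,J_lX\ra Z_l .
\]
Thus $z$ is a unit vector that does not depend on $X$. Since $J_zX$ is an orthogonal projection of the unit vector $J_1J_2X$, we get $J_1J_2X=J_zX$. So $J_1J_2=J_z$ on all of $\Ho$. If $V$ is orthogonal to $Z_1,Z_2,z$, then $J_V$ both commutes and anticommutes with this operator, so $V=0$. Hence $m=3$ and the foliation is of quaternionic type. Finally, $w=-\kappa_0\frac{n_+-n_-}{n}z$, and \eqref{eq:L} gives the value of $\ri$.
\end{proof}

\subsection{Quaternionic and octonionic structures}

The first case of the next proposition extends Kashiwada's theorem \cite{Kashiwada}, by the same mechanism.

\begin{proposition}\label{p:J2}
An H-type foliation that is of quaternionic type, or that has $(n,m)=(8,7)$, satisfies $\nabla_\Ho T=0$.
\end{proposition}

\begin{proof}
Let $\beta_Z(X,Y,W)=\la(\nabla_XJ)_ZY,W\ra$. In the quaternionic case, $\beta=0$ by Lemma \ref{l:hitchin}(b).

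Let $(n,m)=(8,7)$ and fix a unit vector $X$. Then $\Ho_p=\R X\oplus\{J_ZX: Z\in\V_p\}$. So for each orthonormal pair $Z_1,Z_2$ there is a unit vector $Z_3$, orthogonal to both, with $J_1J_2X=J_3X$. The space $\ker(J_1J_2J_3+\Id)$ contains $X$, and $J_1,J_2,J_3$ restrict to a quaternionic triple on it. By Lemma \ref{l:hitchin}(b), $\beta_{Z_1}$ vanishes on that space. Hence $(\nabla_XJ_1)X$ is orthogonal to $X$, $J_1X$ and $J_2X$. Letting $Z_2$ vary, we get $(\nabla_XJ_1)X=0$. So $\beta_{Z_1}$ is totally skew. Its cyclic sum vanishes, so it is zero.
\end{proof}

\subsection{The global classification}

We use the following result of \cite[Section 3.3]{BGRV}, which is based on \cite[Theorem 3.7]{MS}. Let $\M\to\B$ be a Riemannian submersion of complete simply connected manifolds. Suppose that its fibers form an H-type foliation with a parallel horizontal Clifford structure, with $\kappa\neq0$ and $m\ge4$. Then $\B$ is a space of Table \ref{tab} if $\kappa>0$, and the noncompact dual of one if $\kappa<0$. Moreover, $\M$ is the corresponding homogeneous bundle of \cite[Tables 1 and 2]{BGRV}. We call these bundles the \emph{models}.

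\begin{theorem}\label{t:global}
A complete simply connected H-type foliation with $m\ge4$ and $\nabla_\Ho T=0$ is an H-type group or one of the models.
\end{theorem}

\begin{proof}
By Theorem \ref{t:HP}, the identity \eqref{eq:cliff} holds. We claim that $R$ is determined at each point by $J$ and $\kappa$. By Lemma \ref{l:basic}, only its restriction to $\Ho$ is in question, and this satisfies $[R,J_i]=\Theta_i$. The difference $R'$ of two solutions is an algebraic curvature tensor whose values commute with all the $J_i$. These values preserve the eigenspaces $E^\pm$ of the symmetric involution $J_1J_2J_3J_4$. By pair symmetry, $R'(E^+,E^-)=0$. For $X,Y\in E^\pm$, the Bianchi identity gives $R'(X,Y)E^\mp=0$. Since $J_1$ exchanges $E^+$ and $E^-$, we get $R'(X,Y)=0$. This proves the claim.

Extend $J_E$ by zero for horizontal $E$, and let it act by zero on $\V$. The connection $\tilde\nabla_E=\nabla_E+\frac\kappa2J_E$ is metric, hence complete. It preserves $\Ho$ and $\V$, and $\tilde\nabla J=0$ by \eqref{eq:cliff}. By the claim, its torsion and curvature are preserved by every linear isometry $T_p\M\to T_q\M$ that preserves the splitting and $J$. In particular, they are $\tilde\nabla$-parallel. By the extension theorem for complete connections with parallel torsion and curvature \cite[Ch.~VI, \S7]{KN}, each such isometry is the differential of a global affine map. This map preserves the parallel tensors $g$, $\Ho$ and $J$. If $\kappa=0$, the same theorem identifies $\M$ with the H-type group defined by $J_p$.

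Thus the group $G$ of isometries preserving $\Ho$ is transitive. It contains an element with differential $-\Id_\Ho\oplus\Id_\V$ at $p$. The leaf through $p$ is a component of the fixed point set of this element, so it is closed. Its stabilizer $G'$ is then closed in $G$, and the leaves are the fibers of a Riemannian submersion $\M\to G/G'$. The base is complete, and it is simply connected because the fibers are connected. The result quoted above now applies.
\end{proof}

With Proposition \ref{p:J2}, this shows that the octonionic Heisenberg group and the octonionic Hopf and anti-de Sitter fibrations are, up to scaling, the only complete simply connected H-type foliations with $(n,m)=(8,7)$.

\section{H-type foliations with nonnegative horizontal Ricci curvature}

From now on, nothing is assumed about $\nabla_\Ho T$. This section proves the following theorem.

\begin{theorem}\label{t:main}
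Let $(\M,\Ho,g)$ be a complete H-type foliation with $m\ge2$, and let $\kappa_0^2$ be the maximal sectional curvature of its leaves.
\begin{enumerate}
\item Suppose that $\kappa_0>0$. If $\ri\ge0$, or if $\M$ is compact and $\ri>-2\kappa_0g_\Ho$, then the foliation has a parallel horizontal Clifford structure with $\kappa=\kappa_0$.
\item Suppose that $\kappa_0=0$ and that $\M$ is compact. Then $\int_\M\scal\le0$, with equality if and only if $\nabla T=0$.
\end{enumerate}
\end{theorem}

For a horizontal field $\xi$, we write $\dv\xi=\sum_r\la\nabla_{X_r}\xi,X_r\ra$. If $\xi$ is defined on $\M$, this is its Riemannian divergence, because the leaves are totally geodesic.

\subsection{An indefinite metric}

In this subsection we work on the open set $\{k>0\}\subset\St$. Let $h=\la P\cdot,\cdot\ra$ and $\phi(X,Y,W)=\la(\nabla_XP)Y,W\ra$. Define a tensor $S$, with $S_XY=S_YX$, by
\begin{equation}\label{eq:S}
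2h(S_XY,W)=\phi(X,Y,W)+\phi(Y,X,W)-\phi(W,X,Y).
\end{equation}
Then $D_X=\nabla_X+S_X$ satisfies $D_Xh=0$.

\begin{lemma}\label{l:D}
One has $D_XI=0$, and $\nabla_XJ_i=-S_X\cdot J_i$ for $i=1,2$.
\end{lemma}

\begin{proof}
The operators $I_1=PJ_1$, $I_2=PJ_2$ and $I_3=I$ form a quaternionic triple and are skew for $h$. The two-forms $\omega_i=h(I_i\cdot,\cdot)$ correspond under $g$ to $J_1$, $J_2$ and $-A_{12}/k$. By Lemmas \ref{l:basic}(b) and \ref{l:frames}(a), the cyclic sum of $(\nabla_X\omega_z)(Y,W)$ vanishes. Since $S$ is symmetric, the same is true of
\[
\beta_z(X,Y,W)=(D_X\omega_z)(Y,W)=h((D_XI_z)Y,W).
\]
As $D_XI_z$ anticommutes with $I_z$, the form $\beta_z$ is $I_z$-admissible. Lemma \ref{l:hitchin}(b) gives $D_X\omega_i=0$, which is the claim.
\end{proof}

\begin{corollary}\label{c:converse}
If \eqref{eq:cliff} holds with $\kappa\ne0$, then $\nabla_\Ho T=0$.
\end{corollary}

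\begin{proof}
Here $P=\pm\Id$, so $S=0$.
\end{proof}

We denote by $\tr_-$ the trace of a bilinear form over $\Ho^-$ with respect to $g$.

\begin{proposition}\label{p:div}
Let $(X_\mu)$ be an orthonormal basis of $\Ho^-$, and let $\xi=-\sum_\mu S_{X_\mu}X_\mu$. Then, on $\{k>0\}$,
\[
\dv\xi\ \ge\ \tr_-\ri+2kn_-+\frac1n\|\xi\|^2 .
\]
\end{proposition}

\begin{proof}
Define
\[
\bar R(X,Y)=R(X,Y)+(\nabla_XS)_Y-(\nabla_YS)_X+[S_X,S_Y].
\]
It satisfies the first Bianchi identity, because $S$ is symmetric. Differentiating Lemma \ref{l:D} gives
\[
\nabla^2_{X,Y}J_i=-(\nabla_XS)_Y\cdot J_i+S_Y\cdot(S_X\cdot J_i).
\]
With \eqref{eq:RI}, this shows that $\bar R(X,Y)\cdot J_i=\Theta_i(X,Y)$ for $i=1,2$. Since $I$ preserves $\Ho^-$, Lemma \ref{l:ricci} yields
\begin{equation}\label{eq:neg}
\tr_-\rho\le-2kn_- .
\end{equation}

We now compare $\rho$ with $\ri$. Let the indices $a,b$ refer to an orthonormal basis of $\Ho^+$, and $\mu,\nu$ to one of $\Ho^-$. The indices $r,s,t$ run over both. As $\nabla_XP$ is symmetric and exchanges $\Ho^+$ and $\Ho^-$, the tensor $\phi$ is determined by
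\[
u_{ab\mu}=\phi_{ab\mu},\qquad v_{\mu\nu a}=\phi_{\mu\nu a}.
\]
Write $u=u'+u''$ and $v=v'+v''$ for the symmetric and skew parts in the first two indices. By \eqref{eq:S}, the only nonzero components of $S_{rst}=\la S_{X_r}X_s,X_t\ra$ are
\begin{equation}\label{eq:comp}
\begin{aligned}
S_{ab\mu}&=-u'_{ab\mu},&\qquad S_{a\mu b}=S_{\mu ab}&=u''_{ab\mu},\\
S_{\mu\nu a}&=v'_{\mu\nu a},& S_{\mu a\nu}=S_{a\mu\nu}&=-v''_{\mu\nu a}.
\end{aligned}
\end{equation}
In particular $\tr S_X=0$. So the definition of $\bar R$ gives
\[
\rho(Y,Y)=\ri(Y,Y)+\sum_r\la(\nabla_{X_r}S)_YY,X_r\ra-\tr(S_Y^2).
\]
The projection onto $\Ho^-$ is $\frac12(\Id-P)$. Hence
\[
-\dv\xi=\sum_{r,\mu}\la(\nabla_{X_r}S)_{X_\mu}X_\mu,X_r\ra-\frac12\sum_{r,s,t}\phi_{rst}S_{str}.
\]
From \eqref{eq:comp} we compute
\[
\sum_{r,s,t}\phi_{rst}S_{str}=2\|v''\|^2-2\|u''\|^2,\qquad\sum_\mu\tr(S_{X_\mu}^2)=-\|u''\|^2 .
\]
Combining the last three displays, the terms in $u''$ cancel and we obtain
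\begin{equation}\label{eq:div}
\dv\xi=\tr_-\ri-\tr_-\rho+\|v''\|^2 .
\end{equation}

It remains to bound $\xi$ by $v''$. Since $I$ is $g$-orthogonal and $D$-parallel, the form $D_Xg=-\la(S_X+S_X^*)\cdot,\cdot\ra$ is $I$-invariant. By \eqref{eq:comp}, $S_{\nu\mu a}+S_{\nu a\mu}=v_{\mu\nu a}$. So $v(IY,X,IW)=v(Y,X,W)$ for $X,Y\in\Ho^-$ and $W\in\Ho^+$. The vector $\xi$ lies in $\Ho^+$, and
\[
-\la\xi,W\ra=\sum_\mu v(X_\mu,X_\mu,W)=\sum_\mu v(IX_\mu,X_\mu,IW)=\sum_\mu v''(IX_\mu,X_\mu,IW),
\]
where the last step uses that $I$ is skew. The Cauchy-Schwarz inequality gives $\|\xi\|^2\le n\|v''\|^2$. Together with \eqref{eq:neg} and \eqref{eq:div}, this proves the proposition.
\end{proof}

\subsection{Leaves that are not flat}

\begin{proof}[Proof of Theorem \ref{t:main}, part 1]
Under either assumption, there are $\delta>0$ and $k_0\in(0,\kappa_0)$ such that $\ri+2k_0g_\Ho\ge\delta g_\Ho$. Choose a smooth function $\chi:\R\to[0,1]$ that is positive exactly on $(k_0,\infty)$. Using the invariant probability measure on $\St_p$, define
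\[
\Xi(p)=\int_{\St_p}\chi(k)\,\xi,\qquad N(p)=\int_{\St_p}\chi(k)\,n_- .
\]
Parallel transport along horizontal curves preserves this measure and the function $k$. It also preserves $n_-$, which is locally constant on $\{k>0\}$. So $N$ is constant on $\M$, and $\dv\Xi=\int_{\St_p}\chi(k)\dv\xi$. By Proposition \ref{p:div},
\[
\dv\Xi\ge\delta N+\frac1n\|\Xi\|^2 .
\]
Multiplying by $f^2$, with $f\in C_0^\infty(\M)$, and integrating by parts, we get
\begin{equation}\label{eq:gap}
\delta N\int_\M f^2\le-\int_\M\Big(2f\la\nabla_\Ho f,\Xi\ra+\frac1nf^2\|\Xi\|^2\Big)\le n\int_\M\|\nabla_\Ho f\|^2 .
\end{equation}
If $\M$ is compact, the choice $f=1$ gives $N=0$.

Suppose that $\M$ is not compact, so that $\ri\ge0$. Consider the complete metrics $g_t=g_\Ho\oplus tg_\V$, for $t>0$. By \cite[9.70]{Besse} and the Yang-Mills property \eqref{eq:YM}, the Ricci tensor of $g_t$ has no mixed part. It equals $\ri-\frac{mt}2g_\Ho$ on $\Ho$. It is nonnegative on $\V$, because the leaves have nonnegative curvature. So it is bounded below by $-\frac{mt}2g_t$. Cheng's theorem \cite{Cheng} states that on a complete $d$-manifold with Ricci curvature at least $-\epsilon$, the bottom of the spectrum is at most $(d-1)\epsilon/4$. The volume of $g_t$ is a constant multiple of that of $g$, and $\|\nabla_\Ho f\|$ is at most the $g_t$-norm of $df$. Thus \eqref{eq:gap} gives
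\[
\delta N\le \frac{nm(n+m-1)}8\,t\qquad\text{for all }t>0,
\]
and again $N=0$.

Hence $Q=k\Id$ on the nonempty open subset $\{k>k_0\}$ of each $\St_p$. By Lemma \ref{l:frames}, $Q=\kappa_0\Id$ on $\St$, which is \eqref{eq:cliff}. Corollary \ref{c:converse} gives $\nabla_\Ho T=0$.
\end{proof}

\subsection{Flat leaves}

\begin{proof}[Proof of Theorem \ref{t:main}, part 2]
Here $A=0$ by Lemma \ref{l:basic}(d), so $\Theta_i=0$. Write $B_i(X)=\nabla_XJ_i$ and $e=\sum_r\|B_1(X_r)\|^2$. We will prove that on $\St$
\begin{equation}\label{eq:scal}
\scal=-\frac14e-\frac12\dv\zeta,\qquad\text{where }\la\zeta,X\ra=\la B_2(J_1X),I\ra .
\end{equation}
Averaging \eqref{eq:scal} over the fibers of $\St$ and integrating over $\M$ then gives the result.

Pair \eqref{eq:contr}, for $i=1$, with $J_1X$ and take the trace. By \eqref{eq:RI},
\[
-\la\hat R_1,J_1\ra-\scal=\sum_{r,s}\la(\nabla^2_{X_s,X_r}J_1-\nabla^2_{X_r,X_s}J_1)X_r,J_1X_s\ra .
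\]
The first term on the right vanishes by \eqref{eq:YM}. That identity also gives $\sum_s\la B_1(X_s)Y,J_1X_s\ra=0$ for all $Y$. Taking the divergence of this relation, we see that the right side equals $\sum_{r,s}\la B_1(X_s)X_r,B_1(X_r)X_s\ra$. By the cyclic identity of Lemma \ref{l:basic}(b), this sum is $e/2$. Thus
\begin{equation}\label{eq:s1}
\scal=-\la\hat R_1,J_1\ra-\tfrac12e .
\end{equation}
For skew $F$ one has $2\la F,J_1\ra=\la[F,J_2],I\ra$. Using \eqref{eq:RI} and \eqref{eq:YM} again,
\begin{equation}\label{eq:s2}
2\la\hat R_1,J_1\ra=\sum_r\la\nabla^2_{X_r,J_1X_r}J_2,I\ra=\dv\zeta-\sum_r\la B_2(J_1X_r),\nabla_{X_r}I\ra .
\end{equation}

To evaluate the last sum, split $B_1=B_1'+B_1''$ into the parts that commute and anticommute with $J_2$. Split $B_2=B_2'+B_2''$ in the same way with respect to $J_1$. Differentiating $\{J_1,J_2\}=0$ gives $B_1'J_2+J_1B_2'=0$. So $B_2'=J_1B_1'J_2$ and
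\[
\nabla I=B_1''J_2+J_1B_2''.
\]
The term $J_1B_2''$ commutes with $J_2$, so it is orthogonal to the values of $B_2$. The term $B_1''J_2$ commutes with $J_1$, so it is orthogonal to the values of $B_2''$. By \eqref{eq:YM}, $B_1'(J_1X)=B_1''(X)J_1$. It follows that $B_2'(J_1X)=B_1''(X)J_2$, and that $B_1'$ and $B_1''$ contribute equally to $e$. The last sum in \eqref{eq:s2} is therefore $\sum_r\|B_1''(X_r)\|^2=e/2$. With \eqref{eq:s1}, this proves \eqref{eq:scal}.
\end{proof}

\subsection{Rigidity under a positive lower bound}

\begin{corollary}\label{c:BM}
Let $(\M,\Ho,g)$ be a complete H-type foliation with $m\ge2$ and $\ri\ge Kg_\Ho$, where $K>0$. Then it has a parallel horizontal Clifford structure with $\kappa>0$, and its leaves have constant curvature $\kappa^2$. If $m\ne3$, then $\ri=\frac\kappa4(n+8(m-1))g_\Ho$. If $m\ge4$, the universal cover of $\M$ is one of the compact models, over a base from Table \ref{tab}.
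\end{corollary}

\begin{proof}
The manifold is compact by the Bonnet-Myers theorem of \cite[Section 2.6]{BGRV}. Part 2 of Theorem \ref{t:main} excludes flat leaves, so part 1 applies. For $m\neq3$ we have $\tr(J_1J_2J_l)=0$ for all $l$, so $w=0$ and \eqref{eq:L} gives the Einstein constant, as found in \cite{BGRV}. The last claim is Theorem \ref{t:global}.
\end{proof}

\section{Examples}\label{s:ex}

\begin{example}[The condition $m\geq 2$]\label{e:one}
Perturb the complex structure of $\mathbb{C}\mathrm{P}^2$ slightly to a non-integrable almost complex structure compatible with the K\"ahler form. The associated metric still has positive Ricci curvature. The Hopf bundle, with its usual connection, becomes a compact H-type foliation with $m=1$, $\ri>0$ and $\nabla_\Ho T\ne0$.
\end{example}

\begin{example}[The exceptional family]
Let $\M_+$ and $\M_-$ be the quaternionic Hopf and anti-de Sitter fibrations, scaled as H-type foliations with $\kappa=1$ and $\kappa=-1$. They are principal $\mathbf{SU}(2)$-bundles with the same bi-invariant metric on the fibers. Consider
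\[
\M=(\M_+\times\M_-)/\mathbf{SU}(2)\longrightarrow\Quat\mathrm{P}^{p}\times\Quat\mathrm{H}^{q},
\]
with the product connection and the same fiber metric. The map $(U_+,U_-)\mapsto U_+-U_-$ identifies the vertical space with $\mathfrak{su}(2)$, and then $J_U=J_U^+\oplus(-J_U^-)$. So $\M$ is an H-type foliation. Along horizontal curves of $\M_+\times\M_-$, both a constant $U$ and the operators $J^\pm_U$ are parallel, so $\nabla_\Ho T=0$. The tensor $\ri$ is indefinite, which by \eqref{eq:sign} rules out \eqref{eq:cliff}. So the second case of Theorem \ref{t:HP} occurs.
\end{example}

\begin{example}[Almost flat horizontal curvature]
Let $m\ge2$, and let $J^0$ be a Clifford action of $\R^m$ on a Euclidean space $E$. On $E\oplus E$, put $J_U(x,y)=(J_U^0y,J_U^0x)$. We may take the $J_i^0$ to have integer matrices \cite{CD}. The corresponding H-type group then has a compact quotient that is a torus bundle over a torus.

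Let $f$ be a nonconstant periodic function of $x$, and replace the horizontal metric by $e^{2f}|dx|^2+e^{-2f}|dy|^2$. The curvature forms $\omega_U$ of the bundle only pair $dx$ with $dy$, so the H-type condition is preserved. For orthogonal constant fields $Y,Y'$ in the $y$-directions, one has
\[
(\nabla_Y\omega_U)(Y,Y')=-\|Y\|^2\omega_U(\nabla f,Y'),
\]
which is not identically zero. So $\nabla_\Ho T\ne0$, while $\ri$ is as small as we like when $f$ is $C^2$-small. For flat leaves, the bound $\ri\geq 0$ therefore cannot be replaced by any negative one.
\end{example}

\begin{example}[Leaves of nonconstant curvature]
This is a quaternionic analogue of a construction of Dunajski and Mettler \cite{DM}. On $\B=\Quat^2$, with coordinates $(p,q)$, consider the connection $\theta=p\,dq$ with structure group $\Quat^*$. Its curvature is $d\theta+\theta\wedge\theta=\alpha\wedge\beta$, where
\[
\alpha=\lambda^{-1}(dp+p\,dq\,p),\qquad\beta=\lambda\,dq,\qquad\lambda=\sqrt{1+|p|^2}.
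\]
Give $\B$ the metric $|\alpha|^2+|\beta|^2$, and $\Quat^*$ the bi-invariant metric $|z^{-1}dz|^2$. In the coframe $(\alpha,\beta)$ one finds, up to sign, $J_U(a,b)=(-U\bar b,\bar aU)$ for $U\in\Quat$. So the total space is an H-type foliation with $(n,m)=(8,4)$ and leaves $\Sph^3\times\R$.

The base is complete, because $|dq|\le|\beta|$ and $|dp|\le\lambda(|\alpha|+|\beta|)$. Hence so is the total space. Dividing by the subgroup $\{e^{t(1+i)}: t\in\R\}$ gives a complete H-type foliation with $m=3$ whose leaves are non-round Berger spheres. Thus, when both the curvature assumption and the assumption $\nabla_\Ho T=0$ are dropped, even the constancy of the curvature of the leaves fails.
\end{example}

\begin{thebibliography}{99}

\bibitem{BGRV} F.~Baudoin, E.~Grong, L.~Rizzi and G.~Vega-Molino. H-type foliations. \emph{Differential Geom. Appl.}, 85:101952, 2022. arXiv:1812.02563.

\bibitem{BGRV2} F.~Baudoin, E.~Grong, L.~Rizzi and S.~Vega-Molino. Comparison theorems on H-type sub-Riemannian manifolds. arXiv:1909.03532.

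\bibitem{BMLV} W.~Bauer, I.~Markina, A.~Laaroussi and G.~Vega-Molino. Local invariants and geometry of the sub-Laplacian on H-type foliations. arXiv:2209.02168.

\bibitem{Besse} A.~L. Besse. \emph{Einstein manifolds}. Springer-Verlag, Berlin, 1987.

\bibitem{Blair} D.~E. Blair. The ``total scalar curvature'' as a symplectic invariant and related results. In \emph{Proceedings of the 3rd Congress of Geometry}, Thessaloniki, 1991.

\bibitem{BoG} C.~P. Boyer and K.~Galicki. Einstein manifolds and contact geometry. \emph{Proc. Amer. Math. Soc.}, 129:2419--2430, 2001.

\bibitem{Cheng} S.~Y. Cheng. Eigenvalue comparison theorems and its geometric applications. \emph{Math. Z.}, 143:289--297, 1975.

\bibitem{CD} G.~Crandall and J.~Dodziuk. Integral structures on H-type Lie algebras. \emph{J. Lie Theory}, 12:69--79, 2002.

\bibitem{DM} M.~Dunajski and T.~Mettler. Gauge theory on projective surfaces and anti-self-dual Einstein metrics in dimension four. \emph{J. Geom. Anal.}, 28:2780--2811, 2018.

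\bibitem{Hitchin} N.~J. Hitchin. The self-duality equations on a Riemann surface. \emph{Proc. London Math. Soc.}, 55:59--126, 1987.

\bibitem{Kashiwada} T.~Kashiwada. On a contact 3-structure. \emph{Math. Z.}, 238:829--832, 2001.

\bibitem{KN} S.~Kobayashi and K.~Nomizu. \emph{Foundations of differential geometry, Vol.~I}. Interscience, New York, 1963.

\bibitem{MS} A.~Moroianu and U.~Semmelmann. Clifford structures on Riemannian manifolds. \emph{Adv. Math.}, 228:940--967, 2011.

\bibitem{Nardmann} M.~Nardmann. Pseudo-Riemannian metrics with prescribed scalar curvature. arXiv:math/0409435.

\bibitem{Walczak} P.~Walczak. An integral formula for a Riemannian manifold with two orthogonal complementary distributions. \emph{Colloq. Math.}, 58:243--252, 1990.

\end{thebibliography}

\end{document}
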